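\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{maindefinition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Code algebras, simplicity and small idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo-Ramirez, M\textsuperscript{c}Inroy and Rehren attached commutative non-associative algebras to binary linear codes. Their first theorem says that these algebras are nearly always simple. Their main theorem says that the small idempotents of a constant weight code are axes with an explicit fusion law. We give short, self-contained proofs of both. Simplicity is read off from a single product of five factors. The fusion law comes from a single linear involution, namely translation by a codeword. Both statements need corrections, which we determine exactly and illustrate by examples.
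\end{abstract}

\section{Introduction}

Several classes of finite-dimensional algebras have been abstracted from vertex operator algebras (VOAs). The \emph{axial algebras} of Hall, Rehren and Shpectorov \cite{HRS} are generated by semisimple idempotents, called axes, whose eigenspaces multiply according to a prescribed fusion law. The \emph{code algebras} of Castillo-Ramirez, M\textsuperscript{c}Inroy and Rehren \cite{CMR} are modelled on Miyamoto's code VOAs \cite{M}. The main theorem of \cite{CMR} connects the two classes by producing axes in code algebras. We simplify its proof, and also that of the simplicity theorem with which \cite{CMR} opens.

\begin{maindefinition}\label{def}
Let $C \subseteq \FF_2^n$ be a binary linear code and put $C^* := C - \{\0,\1\}$. Identify each word with its support and write $\alpha^c := \1+\alpha$. A \emph{code algebra} $A = A_C$ over a field $\FF$ is a commutative algebra with basis $t_1, \dots, t_n$ and $e^\alpha$, $\alpha \in C^*$, in which
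\begin{align*}
t_i t_i &= t_i, & t_i e^\alpha &= a_{i,\alpha}\, e^\alpha \quad (i \in \alpha),\\
e^\alpha e^\alpha &= \sum_{i \in \alpha} c_{i,\alpha} t_i, & e^\alpha e^\beta &= b_{\alpha,\beta}\, e^{\alpha+\beta} \quad (\beta \neq \alpha, \alpha^c),
\end{align*}
and all other products of basis vectors vanish. The scalars $a_{i,\alpha}$, $b_{\alpha,\beta} = b_{\beta,\alpha}$ and $c_{i,\alpha}$ are its \emph{structure parameters}. It is \emph{non-degenerate} if none of these is zero, $C^* \neq \emptyset$, and every coordinate lies in some codeword.
\end{maindefinition}

For $\alpha \in C^*$, put $t_\alpha := \sum_{i \in \alpha} t_i$ and let $P_\alpha$ be the subalgebra spanned by $e^\alpha$ and the $t_i$ with $i \in \alpha$. Our first result is \cite[Theorem 1]{CMR}, with one exception added to its count of ideals.

\begin{maintheorem}\label{intro:simple}
Let $A_C$ be a non-degenerate code algebra over any field.
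\begin{enumerate}
\item[$1.$] If $C$ is not of the form $\{\0,\1,\alpha,\alpha^c\}$, then $A_C$ is simple.
\item[$2.$] If $C = \{\0,\1,\alpha,\alpha^c\}$, then $P_\alpha$ and $P_{\alpha^c}$ are ideals. There are further non-trivial proper ideals if and only if $C$ has a word $\gamma = \{i\}$ such that $a_{i,\gamma} = 1$ and $c_{i,\gamma}$ is a square in $\FF$.
\end{enumerate}
\end{maintheorem}

The proof in \cite[Theorem 3.8]{CMR} picks a codeword of maximal support in an element of an ideal, and isolates it by multiplying by every $t_j$ in that support. It then moves through the code using the parameters $b_{\alpha,\beta}$, with separate arguments for the complementary word and for elements involving no codeword. Words of weight one need a further argument, since multiplication by $t_j$ does not remove $t_j$. We keep the idea of cutting an element down with the $t_j$, but use only the product
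\[
t_j(e^\alpha(t_i x)),
\]
multiplied once more by $t_i$. For distinct $i,j \in \alpha$, the result is a multiple of $e^\alpha$ for \emph{every} $x$. No extremal choice is made and the $b_{\alpha,\beta}$ play no part.

Suppose now that $C$ has \emph{constant weight}, meaning that all words of $C^*$ have the same weight, and that $a_{i,\beta} = a$ and $c_{i,\beta} = c_\beta$ throughout. The \emph{small idempotents} of $\alpha \in C^*$ are
\[
e_\pm := \lambda t_\alpha \pm \mu e^\alpha, \qquad \text{where } \lambda := \frac{1}{2a|\alpha|}, \quad \mu^2 = \frac{\lambda-\lambda^2}{c_\alpha}.
\]
We say that they \emph{exist} if $2|\alpha| \neq 0$ in $\FF$ and $\mu \in \FF$. The following is the corrected form of the main theorem \cite[Theorems 4 and 4.7]{CMR}, under the same hypotheses.

\begin{maintheorem}\label{intro:small}
Let $A_C$ be a non-degenerate code algebra on a constant weight code, with structure parameters as in Theorem~$\ref{small}$. If $e_\pm$ exist and $2a|\alpha| \neq 1 \neq 3a|\alpha|$, then $e_\pm$ are axes for the fusion law in Table~$\ref{tab}$. They are primitive unless one of the eigenvalues $\nu_\pm$ in that table equals $1$.
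\end{maintheorem}

This differs from the statement in \cite{CMR} in three places, and in each of them that statement is false (see Section~\ref{sec:examples}). The entry $\lambda \star (\lambda-\frac12)$ is $\{\lambda\}$ rather than empty. The entry $\nu_+ \star \nu_- = \{0,\lambda\}$ needs a condition, which we identify and which always holds for constant structure parameters. Lastly, primitivity needs $\nu_\pm \neq 1$, a proviso already present in \cite[Proposition 3.5]{CM19}. All other entries are proved as printed.

In \cite{CMR}, the eigenvectors are listed and counted, and the fusion law is obtained by multiplying them in pairs; one entry of that calculation is displayed. Castillo-Ramirez and M\textsuperscript{c}Inroy \cite[Sections 3 and 4]{CM19} extend this method to arbitrary codes, which we do not treat, and prove independence of the eigenvectors with a determinant. Their law, as restated in \cite{CM21}, is coarser in the rows $\nu_\pm$ and retains the empty entry.

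Our eigenspaces are those found in \cite[Lemmas 4.9 and 4.10]{CMR}, but we do not multiply out pairs of eigenvectors. Translation by $\alpha$ defines an involution $\sigma$ on the span of the $e^\beta$ with $\beta \neq \alpha,\alpha^c$. Its two eigenspaces are the parts for $\nu_\pm$, and each of the other four parts commutes or anticommutes with $\sigma$. This settles the rows $\nu_\pm$ apart from $\nu_+ \star \nu_-$, which is found from $xy - \sigma(x)\sigma(y)$. The other entries follow from the block structure of $A$, and semisimplicity from one trace.

As in \cite{CMR}, one obtains a family of axial algebras.

\begin{maincorollary}\label{intro:axial}
Let $A_C$ be a non-degenerate code algebra with constant structure parameters $(a,b,c)$, where $C$ is a simplex or first order Reed--Muller code. If the small idempotents exist and $2a|\alpha| \neq 1 \neq 3a|\alpha|$ for $\alpha \in C^*$, then $A_C$ is an axial algebra for Table~$\ref{tab}$ with $\nu_+ \star \nu_- = \{0,\lambda\}$.
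\end{maincorollary}

Section~\ref{sec:background} contains one fact about codes and our conventions on axes. Theorem~\ref{intro:simple} is proved in Section~\ref{sec:simple}, and Theorem~\ref{intro:small} and Corollary~\ref{intro:axial} in Section~\ref{sec:small}. These two sections are independent, and neither uses a result from the literature. Section~\ref{sec:examples} shows that the corrections are necessary.

\begin{notation}
Angle brackets denote linear span. If $\1 \notin C$, any mention of $e^{\alpha^c}$ or $b_{\alpha^c,\beta}$ is to be ignored. Numbered references to \cite{CMR} are to its arXiv version.
\end{notation}

\section{Background}\label{sec:background}

\subsection{Binary linear codes}

The exceptional codes in Theorem~\ref{intro:simple} enter through the following lemma.

\begin{lemma}\label{pairs}
Suppose that every coordinate lies in a word of $C$, that $C^* \neq \emptyset$, and that $C$ is not of the form $\{\0,\1,\alpha,\alpha^c\}$. Then any two coordinates $i,j$ lie in a common word of $C^*$.
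\end{lemma}
\begin{proof}
If $\1 \notin C$, choose words $\beta \ni i$ and $\gamma \ni j$; one of $\beta$, $\gamma$, $\beta+\gamma$ contains both. If $\1 \in C$, then $|C| > 4$, so some non-zero word vanishes at both $i$ and $j$; take its complement.
\end{proof}

The \emph{simplex code} consists of the linear functions $\FF_2^r \to \FF_2$, evaluated at the non-zero points. The \emph{first order Reed--Muller code} consists of the affine functions, evaluated at all points. Both have constant weight $2^{r-1}$. In both, given coordinates $i \neq j$, some word takes the value $1$ at $i$ and $0$ at $j$.

\subsection{Axial algebras}

A \emph{fusion law} is a set $\cF \subseteq \FF$ with a symmetric map $\star : \cF \times \cF \to 2^{\cF}$. Write $\ad_e$ for multiplication by $e$. An idempotent $e$ of a commutative algebra $A$ is an \emph{axis} if
\[
A = \bigoplus_{x \in \cF} A_x \qquad \text{and} \qquad A_x A_y \subseteq \bigoplus_{z \in x \star y} A_z,
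\]
where $\ad_e$ acts on $A_x$ as the scalar $x$. It is \emph{primitive} if its $1$-eigenspace is $\langle e \rangle$. An \emph{axial algebra} is one generated by axes for a common law.

For special parameters, two labels in our table may be equal in $\FF$. Following \cite{CM21, DPSV}, we keep a separate \emph{part} $A_x$ for each label. The law for the eigenspaces then follows by merging the rows and columns with equal labels and taking unions of their entries.

\section{Simplicity}\label{sec:simple}

Let $A$ be a non-degenerate code algebra, and write its elements in the form $x = \sum x_i t_i + \sum x_\beta e^\beta$.

\begin{lemma}\label{identity}
If $i$ and $j$ are distinct coordinates in $\alpha \in C^*$, then for all $x \in A$,
\[
t_i(t_j(e^\alpha(t_i x))) = a_{i,\alpha}^2\, a_{j,\alpha}\, x_i\, e^\alpha.
\]
\end{lemma}
\begin{proof}
The element $t_i x$ is $x_i t_i$ plus a combination of the $e^\beta$ with $i \in \beta$. The first term gives the right-hand side. For the others, $e^\alpha e^\beta$ either lies in $\langle t_1, \dots, t_n \rangle$, or is a multiple of $e^{\alpha+\beta}$ with $i \notin \alpha+\beta$. Both are killed by $\ad_{t_i}\ad_{t_j}$.
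\end{proof}

\begin{proof}[Proof of Theorem $\ref{intro:simple}$, part $1$]
A non-zero ideal $I$ contains an element $x$ with $x_i \neq 0$ for some $i$, because the coefficient of $t_i$ in $xe^\beta$ is $c_{i,\beta}x_\beta$ for $i \in \beta$. For each $j \neq i$, Lemma~\ref{pairs} gives $\alpha \in C^*$ containing $i$ and $j$. Then $e^\alpha \in I$ by Lemma~\ref{identity}, and multiplying $e^\alpha e^\alpha$ by the $t_k$, $k \in \alpha$, gives $P_\alpha \subseteq I$. So $I$ contains $t_1, \dots, t_n$, and hence every $e^\beta$.
\end{proof}

\begin{remark}
The proof remains valid if some or all of the $b_{\alpha,\beta}$ are zero.
\end{remark}

\begin{proof}[Proof of Theorem $\ref{intro:simple}$, part $2$]
Here $A = P_\alpha \oplus P_{\alpha^c}$ is a direct sum of algebras, so an ideal of a summand $P_\gamma$ is an ideal of $A$. If an ideal $I$ of $A$ has non-zero projection to $P_\gamma$, then $0 \neq t_i I \subseteq I \cap P_\gamma$ for some $i \in \gamma$. Hence the summands are the only non-trivial proper ideals precisely when both are simple.

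If $|\gamma| \geq 2$, the argument for part 1, using the word $\gamma$, shows that $P_\gamma$ is simple. Let $\gamma = \{i\}$. If $a_{i,\gamma} \neq 1$, a non-zero ideal of $P_\gamma$ contains an eigenvector of $\ad_{t_i}$, so it contains $t_i$ or $e^\gamma$, and therefore both. If $a_{i,\gamma} = 1$, then $P_\gamma \cong \FF[z]/(z^2 - c_{i,\gamma})$, which is simple exactly when $c_{i,\gamma}$ is not a square.
\end{proof}

\section{Small idempotents}\label{sec:small}

Fix $\alpha \in C^*$, and put $X := C^* - \{\alpha,\alpha^c\}$ and $\beta' := \alpha+\beta$. Here is the full statement of Theorem~\ref{intro:small}. If $X$ is empty, the labels $\nu_\pm$ and all conditions on them are omitted.

\begin{theorem}\label{small}
Let $A$ be a non-degenerate code algebra on a constant weight code $C$, with
\begin{align*}
a_{i,\beta} &= a, & c_{i,\beta} &= c_\beta && \text{for all } \beta \in C^*,\ i \in \beta,\\
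b_{\alpha,\beta} &= b, & b_{\alpha^c,\beta} &= \tilde b && \text{for all } \beta \in X.
\end{align*}
Assume that $e_\pm$ exist and that $2a|\alpha| \neq 1 \neq 3a|\alpha|$.
\begin{enumerate}
\item[$1.$] The elements $e_\pm$ are semisimple idempotents, and are primitive if and only if $1 \notin \{\nu_+,\nu_-\}$, where $\nu_\pm := \frac14 \pm \mu b$.
\item[$2.$] Their parts satisfy Table~$\ref{tab}$ with $\mathcal{M} = \cF$.
\item[$3.$] Their parts satisfy Table~$\ref{tab}$ with $\mathcal{M} = \{0,\lambda\}$ if and only if
\begin{equation}\label{T}
c_\beta = c_{\beta'} \quad (\beta \in X), \qquad b_{\beta,\gamma} = b_{\beta',\gamma'} \quad (\beta,\gamma,\beta+\gamma \in X).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{table}[!htb]
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.5}
\centering
\begin{tabular}{c||c|c|c|c|c|c}
 & $1$ & $0$ & $\lambda$ & $\lambda-\frac12$ & $\nu_+$ & $\nu_-$ \\ \hline\hline
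$1$ & $1$ & & $\lambda$ & $\lambda-\frac12$ & $\nu_+$ & $\nu_-$ \\ \hline
$0$ & & $0$ & & & $\nu_+$ & $\nu_-$ \\ \hline
$\lambda$ & $\lambda$ & & $1,\lambda,\lambda-\frac12$ & $\lambda$ & $\nu_-$ & $\nu_+$ \\ \hline
$\lambda-\frac12$ & $\lambda-\frac12$ & & $\lambda$ & $1,\lambda-\frac12$ & $\nu_+$ & $\nu_-$ \\ \hline
$\nu_+$ & $\nu_+$ & $\nu_+$ & $\nu_-$ & $\nu_+$ & $\cF$ & $\mathcal{M}$ \\ \hline
$\nu_-$ & $\nu_-$ & $\nu_-$ & $\nu_+$ & $\nu_-$ & $\mathcal{M}$ & $\cF$
\end{tabular}
\caption{The fusion law on $\cF = \{1,0,\lambda,\lambda-\frac12,\nu_+,\nu_-\}$. Blank entries are empty.}\label{tab}
\end{table}

Changing the sign of $\mu$ interchanges $\nu_+$ and $\nu_-$, which preserves the table. So it suffices to treat $e := e_+$. Set
\begin{align*}
B &:= \langle t_\alpha, e^\alpha \rangle, & H &:= \langle t_i - t_j : i,j \in \alpha \rangle,\\
Q &:= \langle e^{\alpha^c},\, t_i : i \notin \alpha \rangle, & W &:= \langle e^\beta : \beta \in X \rangle.
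\end{align*}
As $|\alpha| \neq 0$ in $\FF$, we have $P_\alpha = B \oplus H$ and $A = B \oplus H \oplus Q \oplus W$. Directly from Definition~\ref{def},
\begin{equation}\label{blocks}
\begin{gathered}
B,\ P_\alpha \text{ and } Q \text{ are subalgebras}, \qquad P_\alpha Q = 0,\\
t_\alpha h = h \quad \text{and} \quad e^\alpha h = 0 \qquad \text{for } h \in H.
\end{gathered}
\end{equation}

The set $X$ is the complement in $C$ of the subgroup $C \cap \{\0,\1,\alpha,\alpha^c\}$, so it is stable under translation by that subgroup. Thus $\sigma(e^\beta) := e^{\beta'}$ defines a linear involution of $W$. Let $W_\pm$ be its $\pm1$-eigenspaces. Then $W = W_+ \oplus W_-$, and both summands are non-zero when $X \neq \emptyset$, since $\beta' \neq \beta$. Two lemmas describe the products involving $W$.

\begin{lemma}\label{action}
The space $W$ is invariant under multiplication by $B$, $H$ and $Q$. On $W$, the elements of $B$ and $Q$ commute with $\sigma$, those of $H$ anticommute with $\sigma$, and $\ad_e = \frac14 + \mu b \sigma$.
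\end{lemma}
\begin{proof}
The elements $e^\alpha$ and $e^{\alpha^c}$ act as $b$ and $\tilde b$ times the translations by $\alpha$ and $\alpha^c$, and translations commute. The element $t_i$ multiplies $e^\beta$ by $a\beta_i$, where we read $\beta_i \in \{0,1\}$ in $\FF$. Passing from $\beta$ to $\beta'$ fixes $\beta_i$ for $i \notin \alpha$ and negates $\beta_i - \beta_j$ for $i,j \in \alpha$. This deals with $Q$ and $H$. Finally, $|\beta'| = |\beta|$ gives $|\alpha \cap \beta| = |\alpha|/2$, so $\lambda t_\alpha$ acts as the scalar $\lambda a|\alpha|/2 = \frac14$.
\end{proof}

\begin{lemma}\label{mixed}
We have $W_+W_- \subseteq Q \oplus H$ if and only if \eqref{T} holds.
\end{lemma}
\begin{proof}
For $x,y \in W$ with components $x_\pm, y_\pm \in W_\pm$,
\[
xy - \sigma(x)\sigma(y) = 2(x_+y_- + x_-y_+).
\]
So $W_+W_-$ is spanned by the following elements, for $\beta,\gamma \in X$:
\[
e^\beta e^\gamma - e^{\beta'}e^{\gamma'} =
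\begin{cases}
c_\beta t_\beta - c_{\beta'}t_{\beta'} & \text{if } \beta+\gamma = \0,\\
(b_{\beta,\gamma} - b_{\beta',\gamma'})\,e^{\beta+\gamma} & \text{if } \beta+\gamma \in C^*,\\
0 & \text{if } \beta+\gamma = \1.
\end{cases}
\]
The first lies in $Q \oplus H$ exactly when its coefficients at the $t_i$, $i \in \alpha$, sum to zero, and that sum is $(c_\beta - c_{\beta'})|\alpha|/2$. The second vanishes by commutativity if $\beta+\gamma = \alpha$, and lies in $Q$ if $\beta+\gamma = \alpha^c$. Otherwise $\beta+\gamma \in X$, and it lies in $Q \oplus H$ exactly when $b_{\beta,\gamma} = b_{\beta',\gamma'}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{small}$]
We have $e^2 = (\lambda^2 + \mu^2c_\alpha)t_\alpha + 2\lambda\mu a|\alpha|e^\alpha = e$. On the plane $B$, the matrix of $\ad_e$ in the basis $t_\alpha, e^\alpha$ has diagonal entries $\lambda$ and $\lambda a|\alpha| = \frac12$. One eigenvalue is $1$, so the other is $\lambda - \frac12$, which differs from $1$ because $3a|\alpha| \neq 1$. Hence $B = \langle e \rangle \oplus \langle v \rangle$ for a $(\lambda-\frac12)$-eigenvector $v$. By \eqref{blocks} and Lemma~\ref{action}, $A$ is the direct sum of the parts
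\[
A_1 = \langle e \rangle, \quad A_{\lambda-\frac12} = \langle v \rangle, \quad A_\lambda = H, \quad A_0 = Q, \quad A_{\nu_\pm} = W_\pm,
\]
on each of which $\ad_e$ acts as the indicated scalar. Since $\lambda \neq 1$, this proves part 1.

The first row of the table now holds automatically. The entries among $0$, $\lambda$ and $\lambda-\frac12$ say that
\[
QQ \subseteq Q, \quad QH = Qv = 0, \quad HH \subseteq B \oplus H, \quad vH \subseteq H, \quad v^2 \in B,
\]
all of which follow from \eqref{blocks}. By Lemma~\ref{action}, the elements of $B$ and $Q$ preserve $W_\pm$, while those of $H$ map $W_\pm$ to $W_\mp$. The entries $\cF$ impose no condition, so part 2 follows. Part 3 is then Lemma~\ref{mixed}.
\end{proof}

The deduction of the corollary follows \cite[Theorem 4.14]{CMR}.

\begin{proof}[Proof of Corollary $\ref{intro:axial}$]
Constant parameters satisfy \eqref{T}, and $\lambda$ and $\{\nu_+,\nu_-\}$ do not depend on $\alpha$. So all the small idempotents are axes for the stated law. Their span contains every $t_\alpha$ and every $e^\alpha$. For $j \neq i$, some word contains $i$ but not $j$, so $t_i$ is the product of the $t_\alpha$ with $i \in \alpha \in C^*$. Thus the small idempotents generate $A$.
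\end{proof}

\section{Examples}\label{sec:examples}

The two smallest non-degenerate codes account for all our departures from the statements in \cite{CMR}. We work over $\mathbb{Q}$.

\subsection{The code $\FF_2^2$}

Take $C = \FF_2^2$ with all structure parameters equal to $1$. Each of the two summands is $\mathbb{Q}[z]/(z^2-1)$. So $A \cong \mathbb{Q}^4$ has fourteen non-trivial proper ideals rather than two.

\subsection{The even weight code of length three}

Here $C^*$ consists of $\alpha = \{1,2\}$, $\beta = \{1,3\}$ and $\beta' = \{2,3\}$. Take $a = \frac18$ and $c_\alpha = -2$, and let all the parameters $b_{\gamma,\delta}$ equal $b$. For any non-zero $b$, $c_\beta$ and $c_{\beta'}$, the hypotheses of Theorem~\ref{small}, and so those of \cite[Theorem 4.7]{CMR}, hold with
\[
\lambda = 2, \qquad \mu = 1, \qquad e = 2t_\alpha + e^\alpha.
\]

First let $b = 1$. The eigenvalues $1$, $0$, $2$, $\frac32$, $\frac54$, $-\frac34$ are distinct, so the parts are the eigenspaces. The vector $v = 4t_\alpha + e^\alpha$ has eigenvalue $\frac32$, and
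\[
v(t_1 - t_2) = 4(t_1-t_2) \neq 0.
\]
So the entry $\lambda \star (\lambda-\frac12)$ cannot be empty. If moreover $c_\beta = 1$ and $c_{\beta'} = -1$, then
\[
(e^\beta + e^{\beta'})(e^\beta - e^{\beta'}) = t_1 + t_2 + 2t_3 \notin \langle t_3,\, t_1-t_2 \rangle = A_0 \oplus A_\lambda.
\]
So the entry $\nu_+ \star \nu_- = \{0,\lambda\}$ can fail without \eqref{T}.

Now let $b = \frac34$. Then $e(e^\beta + e^{\beta'}) = e^\beta + e^{\beta'}$, so $e$ is not primitive.

\end{document}
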